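\documentclass[11pt,oneside]{amsart}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Equivariant Trisections from Morse Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act smoothly on a closed, connected, oriented $4$--manifold $X$, preserving orientation. We give a short proof of the theorem of Meier and Scott that $X$ has a $G$--equivariant trisection in which finitely many prescribed invariant surfaces are all in equivariant bridge trisected position. Level sets of invariant functions cut a neighborhood of the surfaces and the singular set into linear balls of three colors. Elsewhere the action is free, and ordinary handle theory finishes the construction. The proof uses neither triangulations nor the Equivariant Loop Theorem, and the surfaces may intersect one another arbitrarily.
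\end{abstract}

\maketitle

\section{Introduction}

Gay and Kirby showed that every closed, connected, oriented $4$--manifold splits into three $1$--handlebodies that meet pairwise in handlebodies~\cite{GK}, and Meier and Zupan showed how to position a surface compatibly with such a splitting~\cite{MZ}. Meier and Scott brought finite group actions into both theories~\cite{MS}. They require the action on each sector to be assembled from linear actions on balls, which ensures that the action on the $4$--manifold can be recovered from a diagram. The purpose of this paper is to give a simpler proof of their existence theorem~\cite[Theorem~4.1]{MS}.

\begin{mainthm}
Suppose that $G$ is a finite group, that $X$ is a closed, connected, orientable, smooth $G$--manifold of dimension four, and that $\Ss_1,\dots,\Ss_N$, with $N\geq0$, are closed, smoothly embedded, invariant surfaces in $X$. There is a $G$--equivariant trisection of $X$ with respect to which every $\Ss_i$ is in equivariant bridge trisected position.
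\end{mainthm}

The proof in~\cite[Section~4]{MS}, which is the only earlier one we know, starts from Illman's equivariant triangulations~\cite{Ill}. It divides each $4$--simplex into three parts and finds a graph spine for each part and each pairwise intersection. Linearity then comes from a theorem on equivariant cones, and bridge-balls from the Equivariant Loop Theorem. None of these ingredients is needed here. Apart from elementary differential topology, our only input is Wasserman's theorem that invariant Morse functions are dense.

Let $Z$ be the union of the surfaces and the singular set. We slice $X$ into thin slabs, and each slab into bricks. Near $Z$ the bricks are linear balls that meet each surface in at most one linear disk. The bricks of even slabs, the bricks of odd slabs, and the walls between bricks give three sectors (Proposition~\ref{prop:bricks}). All the unwanted topology now lies in $X\setminus Z$, where the action is free. We remove it by passing ordinary handles from one sector to another (Propositions~\ref{prop:sectors} and~\ref{prop:spine}).

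The argument never examines how two of the surfaces meet. This matters for the statement as given. The construction in~\cite{MS} uses a triangulation containing every $\Ss_i$ as a subcomplex, and for $N\geq2$ there may be no such triangulation. For example, the zero section of $S^2\times\R^2\subset S^4$ meets a suitable smooth section in a Cantor set.

Several of the ideas have non-equivariant precedents. Distributing handles among the sectors goes back to~\cite[Lemma~14]{GK}, and the move in Proposition~\ref{prop:spine} is modeled on stabilization~\cite{GK} and perturbation~\cite{MZ}. The closest precedent for Subsection~\ref{subsec:handles} is the work of Courte, Moussard, Ren, and Zhou, who improve a decomposition by transferring handles out of its sectors and their intersections; see~\cite[Section~6]{CMRZ}. Koenig trisects bundles over the circle by cutting them into slabs~\cite{Koe}. The brick pattern is Lebesgue's, from dimension theory, and Lemma~\ref{lem:box} adapts Milnor's argument for conical structure~\cite{Mil}.

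Section~\ref{sec:background} collects the general facts we use, Section~\ref{sec:definitions} contains the definitions, and Section~\ref{sec:existence} proves the theorem.

\section{Background on finite group actions}
\label{sec:background}

As in~\cite{MS}, the action on a \emph{$G$--manifold} is smooth, faithful, and orientation-preserving. Fix $X$, $G$, and the $\Ss_i$ as in Theorem~\ref{thm:main}, together with an invariant metric. For invariant collars and tubular neighborhoods, see~\cite[Chapter~VI]{Bre}.

The letter $\Ss$ stands for any one of the $\Ss_i$, or for the empty surface. A statement about $\Ss$ is meant for each choice separately. Thus the diffeomorphisms below may depend on $\Ss$, while the subsets of $X$ that we construct do not. Let $\Sing(G)$ be the set of points with nontrivial stabilizer, and put
\[
Z=\Sing(G)\cup\Ss_1\cup\dots\cup\Ss_N .
\]
This set is compact, and $G$ acts freely on its complement.

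\emph{All functions are smooth and invariant.} Their gradients are therefore tangent to the fixed-point set of each nontrivial element of $G$, which has dimension at most two.

\begin{theorem}[Wasserman {\cite[Lemma~4.8]{Was}}; see also {\cite[Proposition~5.1]{BL}}]
\label{thm:wasserman}
For any smooth action of a finite group on a closed manifold, the Morse functions are open and dense among the invariant smooth functions.
\end{theorem}

Let $M$ be $X$, or a compact invariant hypersurface that each $\Ss$ meets transversely in a neat submanifold. A function is \emph{jointly Morse} on $M$ if it is Morse on $M$ and on each $M\cap\Ss$. By its critical points and values we mean those of all these restrictions. Any function on $X$ with no critical points on $\partial M$ becomes jointly Morse on $M$ after a small perturbation, supported near $M$ and away from $\partial M$. To see this, apply Theorem~\ref{thm:wasserman} to each of the finitely many manifolds in turn, doubling those with boundary, and extend each perturbation to $X$ by a cutoff.

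Consider a finite system of conditions of the form $u=c$, $u\leq c$, or $u\geq c$, where each $u$ is a function and each $c$ is a constant. A condition is \emph{active} at $x$ if $u(x)=c$. The system, or its solution set $P$, is \emph{regular} if at each $x\in P$ the active differentials are independent on $T_xX$, and also on $T_x\Ss$ when $x\in\Ss$. Then $P$ is an invariant manifold with corners that $\Ss$ meets neatly in codimension two. We use the same language inside $M$. Since surfaces and fixed-point sets have dimension at most two,
\begin{equation}
\label{eq:two}
\text{at most two conditions of a regular system are active at a point of $Z\cap P$.}
\end{equation}
We smooth corners without comment. By~\eqref{eq:two}, a corner that meets $Z$ is cut out there by two functions, and smoothing it in the plane of those functions works for all $\Ss$ at once.

\begin{lemma}[Ehresmann]
\label{lem:ehresmann}
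Let $P$ be compact and regular.
\begin{enumerate}
\item A small change in the constants preserves regularity and the equivariant diffeomorphism type of $(P,P\cap\Ss)$.
\item Replacing an equation $u=c$ by $a\leq u\leq b$, for a short interval $[a,b]$ containing $c$, preserves regularity and multiplies this pair by an interval with trivial action.
\end{enumerate}
\end{lemma}

\begin{proof}
The solution sets for nearby constants form a proper family. By regularity, its projection to the space of constants is a submersion on each face and corner, and on their intersections with $\Ss$. Use a partition of unity to lift the coordinate vector fields to fields tangent to all of these, and average over $G$. The flows trivialize the family, giving (1). For (2), restrict the family to an interval.
\end{proof}

Finally, we will twice use compactness in the following form.

\begin{lemma}[Cousin]
\label{lem:cousin}
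For each $t$ in a compact interval $J$, let $U_t$ be an open interval centered at $t$. There are numbers $a_0<t_1<a_1<\dots<t_m<a_m$ with $t_j\in J\subset(a_0,a_m)$ and $[a_{j-1},a_j]\subset U_{t_j}$. The $a_j$ can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
Let the $t_j$ be the centers of a minimal finite subcover. Consecutive intervals of this subcover overlap between their centers, and we choose $a_1,\dots,a_{m-1}$ in these overlaps. Choose $a_0$ and $a_m$ just outside $J$.
\end{proof}

\section{Definitions and basic notions}
\label{sec:definitions}

\subsection{Equivariant trisections}

The notions in this subsection are those of~\cite[Section~3]{MS}. An action on a ball is \emph{linear} if it is smoothly conjugate to an orthogonal one. An action on an $n$--dimensional $1$--handlebody $P$ is \emph{linearly parted} if some invariant union $\Bb$ of disjoint, neat $(n-1)$--balls cuts $P$ into $n$--balls, and every ball of either kind is acted on linearly by its stabilizer.

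Let $\Dd\subset P$ be a union of disjoint, neat $(n-2)$--disks. A \emph{bridge-ball} for one of them is an $(n-1)$--ball that it cobounds with a disk in $\partial P$. The tangle $\Dd$ is \emph{trivial} if its disks have disjoint bridge-balls. For invariant trivial $\Dd$, the pair $(P,\Dd)$ is \emph{linearly parted as a pair} if there are a system $\Bb$ as above and an invariant collection $\Delta$ of bridge-balls, at least one for each disk, such that:
\begin{itemize}
\item distinct balls of $\Delta$ meet only along disks of $\Dd$;
\item $\Delta$ misses $\Bb$; and
\item no component of $P\setminus\Bb$ contains two disks of $\Dd$.
\end{itemize}

\begin{definition}
\label{def:trisection}
A \emph{$G$--equivariant trisection} writes $X$ as a union of invariant, linearly parted, $4$--dimensional $1$--handlebodies $X_1,X_2,X_3$ so that each $H_i=X_{i-1}\cap X_i$ (indices mod $3$) is a $3$--dimensional $1$--handlebody and $\Sigma=X_1\cap X_2\cap X_3$ is a closed, connected surface. The surface $\Ss$ is in \emph{equivariant bridge trisected position} if each $(X_i,X_i\cap\Ss)$ is linearly parted as a pair and each $H_i\cap\Ss$ is a trivial tangle.
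\end{definition}

\subsection{Standard and good pieces}

Let $P\subset X$ be a compact, orientable, invariant $n$--manifold with corners that each $\Ss$ meets neatly in codimension two. It may be disconnected or empty. A ball or handle is \emph{free} if it is lifted from the manifold $(X\setminus Z)/G$. Free handles are always attached, moved, or removed an orbit at a time.

\begin{definition}
\label{def:good}
\leavevmode
\begin{enumerate}
\item $P$ is \emph{standard} if, for every component $B$ and every $\Ss$, the pair $(B,B\cap\Ss)$ is diffeomorphic to $(D^n,\varnothing)$ or $(D^n,D^n\cap L)$, equivariantly for the stabilizer of $B$. Here the action on $D^n$ is orthogonal, and $L$ is an invariant linear subspace of codimension two.
\item $P$ is \emph{good} if it is obtained from a standard manifold by attaching free $0$--handles and free $1$--handles.
\item A \emph{hull} of $P$ is a standard $n$--manifold $K\subset P$ that is a neighborhood of $Z\cap P$ in $P$.
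\end{enumerate}
\end{definition}

Multiplying by an interval preserves both standardness and goodness. Gluing two good manifolds along disjoint free balls in their boundaries amounts to attaching free $1$--handles, so the result is good.

A hull of a regular set is \emph{regular} if it is obtained by adding one inequality $\rho\leq r$, strict on $Z\cap P$, so that the system remains regular. Since $Z$ is compact, regular hulls persist under both operations of Lemma~\ref{lem:ehresmann}.

To \emph{shave} a hull $K$, remove a thin invariant collar of the part of $\partial K$ outside a small invariant neighborhood of $Z$. This changes $K$ by an isotopy supported away from $Z$, so the result is a hull. It meets $\partial P$ only near $Z$, and its frontier in $P$ is neat.

\begin{lemma}
\label{lem:handles}
If $P$ has a hull, then $P$ is obtained from a good manifold by attaching free handles of index at least two, in order of increasing index.
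\end{lemma}

\begin{proof}
Let $K$ be a shaved hull. The action on $Q=\overline{P\setminus K}$ is free. Choose a handle decomposition of $Q/G$ relative to $(Q\cap K)/G$, ordered by index, and lift it. The union of $K$, the initial collar, and the handles of index at most one is good.
\end{proof}

\begin{lemma}
\label{lem:good}
If $P$ is good and connected, and $n\in\{3,4\}$, then $P$ is a $1$--handlebody, $P\cap\Ss$ is a trivial tangle, and $(P,P\cap\Ss)$ is linearly parted as a pair.
\end{lemma}

\begin{proof}
In a standard pair $(D^n,D^n\cap L)$, each unit vector $w\perp L$ gives a bridge-ball
\[
\delta_w=D^n\cap(L+\R_{\geq0}\,w).
\]
An element $g$ of the stabilizer carries $\delta_w$ to $\delta_{gw}$, which either equals $\delta_w$ or meets it exactly in $D^n\cap L$. Choose one such bridge-ball for each orbit of standard balls meeting $\Ss$, and let $\Delta$ consist of their translates.

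The feet of the $1$--handles are free balls. By an isotopy of the attaching maps in the quotient, supported away from $Z$, we may shrink the feet and move them off the other $1$--handles and off $\Delta$. This does not change the equivariant diffeomorphism type of the pair. Now take $\Bb$ to be the cocores of the $1$--handles. They have trivial stabilizers, they miss $\Delta$, and cutting along them returns the standard balls and the free $0$--handles.
\end{proof}

\section{Existence of equivariant trisections}
\label{sec:existence}

We are ready to construct the trisection.

\begin{theorem}
\label{thm:main}
Suppose that $G$ is a finite group, that $X$ is a closed, connected, orientable, smooth $G$--manifold of dimension four, and that $\Ss_1,\dots,\Ss_N$, with $N\geq0$, are closed, smoothly embedded, invariant surfaces in $X$. There is a $G$--equivariant trisection of $X$ with respect to which every $\Ss_i$ is in equivariant bridge trisected position.
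\end{theorem}

A \emph{tripartition} is a decomposition $X=X_1\cup X_2\cup X_3$ into compact invariant $4$--manifolds that is locally modeled on three sectors of the plane times $\R^2$, and whose strata are transverse to each $\Ss$. Define $H_i$ and $\Sigma$ as in Definition~\ref{def:trisection}, so that $\partial X_i=H_i\cup_\Sigma H_{i+1}$ and $\partial H_i=\Sigma$. Any of these pieces may be disconnected or empty. Our aim is a tripartition in which all the $X_i$ and $H_i$ are good. Subsection~\ref{subsec:bricks} deals with the sectors near $Z$, and Subsection~\ref{subsec:handles} does the rest.

\subsection{Cutting along level sets}
\label{subsec:bricks}

The following local lemma is our source of linear balls. For a finite invariant set $C$, let $\rho_C$ be a function that equals the squared distance to $C$ near $C$ and is positive elsewhere.

\begin{lemma}
\label{lem:box}
Let $M$ be $X$ or a hypersurface as in Section~\ref{sec:background}, and let $u$ be jointly Morse on $M$. Let $C\subset\{u=t\}$ be a finite invariant subset of the interior of $M$, and write $\rho=\rho_C$. For every small $r>0$, the set $M\cap\{u=t,\ \rho=r\}$ is regular, and
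\[
M\cap\{a\leq u\leq b,\ \rho\leq r\}
\]
is regular and standard whenever $a<t<b$ are close enough to $t$.
\end{lemma}

\begin{proof}
We may assume $t=0$ and work near one point $x\in C$. If $x\notin\Ss$, then $\Ss$ misses a neighborhood of $x$, and we treat it as empty.

Let $Y$ be $M$ or $M\cap\Ss$. By the Morse lemma, $Y$ has coordinates $y$ centered at $x$ in which $\rho=|y|^2$. For small $y\neq0$ we have $\nabla u\neq0$, and Taylor's theorem gives
\[
\langle\nabla u,y\rangle=d\cdot u(y)+o\bigl(|\nabla u|\,|y|\bigr).
\]
Here $d=1$ if $x$ is a regular point of $u|_Y$. Otherwise $d=2$, since the error is $O(|y|^3)$ and nondegeneracy bounds $|\nabla u|/|y|$ away from zero. If $\nabla u=\lambda y$, then the left side is $\operatorname{sign}(\lambda)|\nabla u|\,|y|$, so $\lambda u(y)>0$. Hence, on a punctured neighborhood of $x$ in $Y$:
\begin{itemize}
\item where $u=0$, the covectors $du$ and $d\rho$ are independent;
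\item where $u\neq0$, the nonzero covectors $u\,du$ and $d\rho$ are not negative multiples of each other, so some tangent vector is positive on both.
\end{itemize}

The regularity assertions follow from the first point. Let $B$ be the part of the displayed set near $x$. There is a vector field $v$ on $B$ that is tangent to $\Ss$, increases $\rho$ away from $x$, and points outward along every face. Away from $x$, such fields exist locally by the two points above, applied to $Y=M\cap\Ss$ at points of $\Ss$. Near $x$, use the radial field of a chart in which the stabilizer acts orthogonally and $M\cap\Ss$ is a linear subspace. The requirements are convex, so we can patch these fields and average over the stabilizer.

Every nonconstant trajectory of $v$ in $B$ emanates from $x$, crosses a small round sphere of the chart once, and leaves $B$ transversely. After rescaling time, the flow gives an equivariant diffeomorphism from the small round ball to $B$ that respects $\Ss$.
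\end{proof}

\begin{lemma}
\label{lem:bands}
Let $M$ be a hypersurface as in Section~\ref{sec:background}, with a coorientation preserved by $G$. Let $h\geq c_0$ be jointly Morse on $M$, with $\partial M=M\cap\{h=c_0\}$ a regular level, possibly empty. There are regular values $c_0<c_1<\dots<c_m$, with $h<c_m$ on $M$, such that every level $M\cap\{h=c_k\}$ and every band
\[
M_k=M\cap\{c_{k-1}\leq h\leq c_k\}
\]
has a regular hull.
\end{lemma}

\begin{proof}
The action preserves the orientation of $M$, so $Z\cap M$ is a finite union of compact $1$--manifolds: the $M\cap\Ss_i$ and the fixed-point sets. On each of them $h$ has finitely many critical points. For a fixed-point set, this holds because the gradient of $h|_M$ is tangent to it. Therefore $C_s=Z\cap M\cap\{h=s\}$ is finite for every $s$.

If $s$ is a regular value, the small disks $\rho_{C_s}\leq r$ form a regular hull of the level $h=s$. By Lemma~\ref{lem:ehresmann}, every thin band starting at $c_0$ has a regular hull as well.

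For any $s>c_0$, apply Lemma~\ref{lem:box} to $h$ and $C_s$, and fix a small $r$. The compact set $Z\cap M\cap\{\rho_{C_s}\geq r\}$ misses the level $h=s$. So it misses the band $a\leq h\leq b$ when $a<s<b$ are close to $s$, and then $\rho_{C_s}\leq r$ defines a regular hull of that band.

Now apply Lemma~\ref{lem:cousin} to $[c_0,\max_M h]$, taking the $U_s$ small enough for the above and with $c_0\notin U_s$ for $s>c_0$. Then $t_1=c_0$, and we set $c_k=a_k$ for $k\geq1$.
\end{proof}

\begin{proposition}
\label{prop:bricks}
There is a tripartition in which $X_2$ and $X_3$ are standard and $X_1$ has a hull.
\end{proposition}

\begin{proof}
Let $f$ be jointly Morse on $X$. We first subdivide a thin slab about an arbitrary level $f=t$. Let $C$ be the set of critical points in this level, and take $\rho$ and $r$ from Lemma~\ref{lem:box}. Then $M=\{f=t,\ \rho\geq r\}$ is regular. Perturb $\rho$ away from $\{\rho\leq r\}$ to a function $h$ that is jointly Morse on $M$ and still exceeds $r$ outside that set. Lemma~\ref{lem:bands} gives values $r=c_0<\dots<c_m$. Put $c_{-1}=-1$. For $a<t<b$ close to $t$, the slab $\{a\leq f\leq b\}$ is divided into \emph{bricks} by \emph{walls}, namely
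\[
\{a\leq f\leq b,\ c_{k-1}\leq h\leq c_k\}
\qquad\text{and}\qquad
\{a\leq f\leq b,\ h=c_k\},
\qquad 0\leq k\leq m.
\]
Each brick and each wall has a regular hull. The brick with $k=0$ is its own hull by Lemma~\ref{lem:box}. The other hulls are obtained from those in $M$ by Lemma~\ref{lem:ehresmann}(2).

By Lemma~\ref{lem:cousin}, $X$ is the union of finitely many consecutive slabs $\{a_{j-1}\leq f\leq a_j\}$ of this kind, each with its own function $h_j$. By Sard's theorem and Lemma~\ref{lem:ehresmann}(1), we may perturb the constants so that all the level sets defining the bricks, walls, and hulls are in general position, in $X$ and in each $\Ss$. Where walls of adjacent slabs meet, conditions on $f$, $h_j$, and $h_{j+1}$ are all active. By~\eqref{eq:two}, this does not happen on $Z$.

Thicken each wall $h_j=c$ to $|h_j-c|\leq\delta$ within its slab, and shrink the bricks to make room; see Figure~\ref{fig:bricks}. For small $\delta$, the bricks and thick walls have regular hulls by Lemma~\ref{lem:ehresmann}, general position persists, and no point of $Z$ lies in two thick walls.

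\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.65cm]
\foreach \y in {0,1,2,3} {\draw (0,\y)--(9,\y);}
\foreach \x/\y in {1.4/0,4.4/0,7.4/0,2.9/1,5.9/1,1.7/2,4.1/2,7.1/2}
  {\draw[fill=gray!50] (\x,\y) rectangle ++(0.2,1);}
\foreach \x/\y in {0.7/0.5,3/0.5,6/0.5,8.3/0.5,0.8/2.5,3/2.5,5.7/2.5,8.2/2.5}
  {\node at (\x,\y) {$X_2$};}
\foreach \x in {1.5,4.5,7.5} {\node at (\x,1.5) {$X_3$};}
\draw[->] (-0.5,0)--(-0.5,3) node[left] {$f$};
\end{tikzpicture}
\caption{A schematic of the sectors near $Z$. The shaded walls lie in $X_1$.}
\label{fig:bricks}
\end{figure}

Let $X_2$ be the union of the hulls of the bricks in even slabs, and let $X_3$ be the corresponding union for odd slabs. Each is a disjoint union of standard manifolds, so each is standard. They meet only in the levels $f=a_j$. There they lie on opposite sides, and their faces are domains with transverse boundaries. So $X_2\cap X_3$ is a $3$--dimensional submanifold of the boundary of each, and $X_1=\overline{X\setminus(X_2\cup X_3)}$ completes a tripartition.

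The sector $X_1$ contains the thick walls. It coincides with their union near $Z$, because each brick coincides with its hull there. Distinct thick walls meet only along their boundaries and away from $Z$, so their hulls become disjoint after shaving. The union of these shaved hulls is a hull of $X_1$.
\end{proof}

\subsection{Transferring free handles}
\label{subsec:handles}

We improve the sectors first, and then their intersections.

\begin{proposition}
\label{prop:sectors}
There is a tripartition whose three sectors are good.
\end{proposition}

\begin{proof}
Start with Proposition~\ref{prop:bricks}. The sectors $X_2$ and $X_3$ are good. By Lemma~\ref{lem:handles}, $X_1$ is a good manifold with free handles of index at least two attached. We remove these handles in reverse order, keeping $X_2$ and $X_3$ good.

The cocore $E$ of the last handle is a neat disk of dimension at most two in $X_1$. By a small isotopy in the quotient, make $\partial E$ transverse to $\Sigma$ in $\partial X_1$. Now $\partial E$ is empty, a pair of points, or a circle. Hence it meets at least one of $X_2$ and $X_3$ in a possibly empty disjoint union of points or arcs. (If it is a circle inside one of them, choose the other.)

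Transfer a thin tubular neighborhood of $E$, together with its translates, to that sector. The receiving sector gains free $4$--balls glued along disjoint free $3$--balls, so it remains good. The other sector is unchanged, and $X_1$ loses its last orbit of handles.
\end{proof}

\begin{proposition}
\label{prop:spine}
There is a tripartition in which every $X_i$ and every $H_i$ is good.
\end{proposition}

\begin{proof}
Start with Proposition~\ref{prop:sectors}. We describe a move that makes $M=H_2=X_1\cap X_2$ good and preserves the goodness of each of the other five pieces. It then suffices to apply the move three times, permuting the indices cyclically.

Apply Lemma~\ref{lem:bands} to $M$, using a function that is a collar coordinate near $\partial M$. Let $A$ be the union of the hulls of the even bands $M_2,M_4,\dots$. It is standard and misses $\partial M$. The hulls of the odd bands together form a hull of $\overline{M\setminus A}$. By Lemma~\ref{lem:handles}, $\overline{M\setminus A}$ is a good manifold $M'$ with free $2$--handles and $3$--handles attached.

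Turn these handles upside down. Then $M''=\overline{M\setminus M'}$ consists of $A$, some free $0$--handles, and some free $1$--handles with feet on $A$, on the $0$--handles, or on $\partial M$. So $M''$ is good, and it meets $\partial M$ in a disjoint union $D$ of free disks.

Choose an invariant bicollar of $M$ in $X_1\cup X_2$, and transfer the block $M''\times[-\epsilon,\epsilon]$ to $X_3$. For small $\epsilon$, the flow from Lemma~\ref{lem:ehresmann} reparametrizes the bicollar near the block so that $\Ss$ is a product there, while preserving the levels and the block. The move therefore has the following effects on the pieces, paired with their intersections with $\Ss$.
\begin{itemize}
\item $X_1$ and $X_2$ each lose part of a boundary collar, so their types do not change.
\item $X_3$ is glued to the good manifold $M''\times[-\epsilon,\epsilon]$ along the free balls $D\times[-\epsilon,\epsilon]$.
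\item $H_1$ and $H_3$ are each, up to collars, glued to a copy $M''\times\{\pm\epsilon\}$ of $M''$ along the free disks $D$.
\item $H_2$ is replaced by $M'$.
\end{itemize}
Thus $H_2$ becomes good, and every piece that was good remains so.
\end{proof}

It remains only to observe that connectedness is automatic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the tripartition of Proposition~\ref{prop:spine}. Every component of every $H_i$ and $X_i$ is a $1$--handlebody of dimension at least three, so its boundary is nonempty and connected. Hence each inclusion $\Sigma\subset H_i$ induces a bijection on components. The same then holds for $\Sigma\subset H_i\cup_\Sigma H_{i+1}=\partial X_i$, for $\Sigma\subset X_i$, and finally for $\Sigma\subset X$. Since $X$ is connected, $\Sigma$, the $H_i$, and the $X_i$ are all nonempty and connected.

Lemma~\ref{lem:good}, applied to the $X_i$ and the $H_i$, now gives every condition of Definition~\ref{def:trisection} for each of $\Ss_1,\dots,\Ss_N$.
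\end{proof}

\begin{remark}
Because the number of bricks comes from compactness, this proof gives no bound on the genus. When a suitable triangulation is given, the construction of~\cite{MS} has the advantage of being explicit.
\end{remark}

\begin{thebibliography}{CMRZ26}

\bibitem[BL24]{BL}
Erkao Bao and Tyler Lawson, \emph{Morse homology and equivariance}, arXiv:2409.04694, 2024.

\bibitem[Bre72]{Bre}
Glen~E. Bredon, \emph{Introduction to compact transformation groups}, Pure and Applied Mathematics, vol.~46, Academic Press, New York, 1972.

\bibitem[CMRZ26]{CMRZ}
Sylvain Courte, Delphine Moussard, Qiuyu Ren, and Xiaozhou Zhou, \emph{Multisections and bridge positions in arbitrary dimensions}, arXiv:2608.00460, 2026.

\bibitem[GK16]{GK}
David Gay and Robion Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. \textbf{20} (2016), no.~6, 3097--3132.

\bibitem[Ill78]{Ill}
S\"oren Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), no.~3, 199--220.

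\bibitem[Koe17]{Koe}
Dale Koenig, \emph{Trisections of 3-manifold bundles over $S^1$}, arXiv:1710.04345, 2017.

\bibitem[Mil68]{Mil}
John Milnor, \emph{Singular points of complex hypersurfaces}, Annals of Mathematics Studies, no.~61, Princeton University Press, Princeton, NJ, 1968.

\bibitem[MS25]{MS}
Jeffrey Meier and Evan Scott, \emph{Equivariant trisections for group actions on four-manifolds}, arXiv:2501.17999, 2025.

\bibitem[MZ18]{MZ}
Jeffrey Meier and Alexander Zupan, \emph{Bridge trisections of knotted surfaces in 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), no.~43, 10880--10886.

\bibitem[Was69]{Was}
Arthur~G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}

\end{document}
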